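\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Meas}{\mathrm{Meas}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\be}{\mathbf{e}}

\title[Stability of planar inverse problems]{The chamber ansatz and the stability of planar inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

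\begin{document}

\begin{abstract}
We determine the condition number of two inverse problems on well-connected planar graphs with $n$ boundary vertices, up to a factor polynomial in $n$. The problems are to recover Ising couplings from boundary correlations, and conductances from the response matrix. The condition number is the reciprocal of the distance from the data to the unrealizable matrices. For all weights it grows at least like $\gamma^n$, where $\gamma=\exp(4K/\pi)=3.2099\ldots$ and $K$ is Catalan's constant. The critical weights of a regular polygon attain this rate. The proof uses the chamber ansatz to express the inverse map in Pl\"ucker coordinates without subtraction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite graph drawn in a disk, with edge set $E$ and with $n\geq3$ vertices $b_1,\dots,b_n$ placed clockwise on the boundary circle. Throughout, $G$ is \emph{well-connected}: its medial graph is a union of $n$ simple strands ending on the circle, any two of which cross exactly once. Such a graph is connected and has $\binom n2$ edges. A vector $u\in\R^E$ determines two models on $G$.

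In the \emph{Ising model}, the coupling $J_e>0$ is given by $\sinh(2J_e)=\exp(u_e)$, and an assignment $\sigma$ of signs to the vertices has probability proportional to $\prod_{e=vv'}\exp(J_e\sigma_v\sigma_{v'})$. The data is the correlation matrix
\[
M(u):=\big(\langle\sigma_{b_i}\sigma_{b_j}\rangle\big)_{i,j\in[n]}.
\]
It lies in the affine space $\cA$ of real symmetric matrices with unit diagonal.

In the \emph{electrical network}, the edge $e$ has conductance $\exp(u_e)$. The data $M(u)$ is the response matrix, which sends boundary voltages to the currents entering the network. In this case $\cA$ denotes the space of real symmetric matrices with zero row sums.

In either model, $u\mapsto M(u)$ is injective, and its image $\cR$ is an open subset of $\cA$ that does not depend on $G$. This was proved by Colin de Verdi\`ere--Gitler--Vertigan~\cite{CGV} and Curtis--Ingerman--Morrow~\cite{CIM} for networks, and by Galashin--Pylyavskyy~\cite{GP} for the Ising model. The \emph{stability problem} asks how accurately $M(u)$ must be known in order to find $u$. Write $\|\cdot\|$ for the largest absolute value of an entry of a vector or matrix, and set
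\[
\kappa(u):=\limsup_{u'\to u}\frac{\|u'-u\|\,\|M(u)\|}{\|M(u')-M(u)\|},
\qquad
\rho(u):=\min_{M'\in\cA\setminus\cR}\frac{\|M'-M(u)\|}{\|M(u)\|}.
\]
Thus $\kappa$ is the \emph{condition number} of the inverse problem, and $\rho$ is the smallest relative error that can make the data unrealizable. For the Ising model $\|M(u)\|=1$.

For Calder\'on's problem, the continuum version of the electrical one, the answer is known: Alessandrini~\cite{Ale} proved logarithmic stability and Mandache~\cite{Man} showed that a logarithmic modulus is unavoidable. Well-connected networks serve as discrete models for that problem in the work of Ingerman~\cite{Ing} and of Borcea, Druskin, Guevara Vasquez and Mamonov~\cite{BDG,BDGM}. There the conditioning is observed to deteriorate exponentially with $n$, and this limits the size of the networks that can be used. To our knowledge the rate has not been determined, and no exponential lower bound valid for all weights has been proved, in either model.

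The classical reconstructions remove one edge at a time, so each error enters all later steps. Elmaazouz--George~\cite{EG} recently replaced the recursion for the Ising model by a \emph{chamber ansatz}, in the tradition of~\cite{BFZ,MSc,MS}. The data is viewed as a point of a positive Grassmannian, that point is twisted, and each $\sinh^2(2J_e)$ is a ratio of four Pl\"ucker coordinates of the result. For networks there are closed formulas of Kenyon--Wilson~\cite{KW} and George~\cite{Geo}. Errors are not considered in~\cite{EG}. We use its idea to solve the stability problem.

Let $K$ be Catalan's constant and put
\[
\gamma:=\exp(4K/\pi)=3.2099\ldots.
\]
The graph $G$ determines a rhombus tiling of the regular $2n$-gon in which every edge $e$ is a diagonal of one rhombus. If $2\theta_e$ is the angle of that rhombus at an endpoint of $e$, the \emph{critical weights} are $u^*_e:=\log\tan\theta_e$.

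\begin{theorem}\label{thm:main}
In both models, the following hold for every well-connected graph $G$.
\begin{enumerate}
\item For every $u\in\R^E$,
\[
\frac{1}{4n^{8}\rho(u)}\leq\kappa(u)\leq\frac{48n^{10}}{\rho(u)}.
\]
Moreover, if $M'\in\cA$ has relative error $\delta:=\|M'-M(u)\|/\|M(u)\|\leq\rho(u)/(4n^6)$, then $M'=M(u')$ with $\|u'-u\|\leq48n^{10}\delta/\rho(u)$.
\item For every $u\in\R^E$, we have $\kappa(u)\geq\gamma^n/(12n^7)$ and $\rho(u)\leq12n^5\gamma^{-n}$.
\item The critical weights satisfy $\kappa(u^*)\leq48n^7\gamma^n$.
\end{enumerate}
\end{theorem}

In particular $\inf_u\kappa(u)=\gamma^{n+O(\log n)}$. No choice of well-connected graph or of weights avoids the loss of about half a decimal digit per boundary vertex. We have not optimized the powers of $n$. For the Ising model, observing whole boundary configurations does not remove the exponential cost.

\begin{corollary}\label{cor:samples}
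For every Ising model $(G,u)$ and every $t>0$, there is $u'$ with $\|u'-u\|=t$ such that any test which distinguishes $u$ from $u'$, with both error probabilities at most $1/3$, needs at least $\gamma^n/(9n^7)$ independent samples of the boundary spins.
\end{corollary}

The proof has three steps. Pl\"ucker coordinates of the twist are dimer partition functions in the original Pl\"ucker coordinates, so the chamber ansatz involves no subtraction. It follows that all loss of accuracy occurs in passing from the entries of $M$ to minors. Next, that loss is measured by one number $R$, the largest ratio of two minors that differ in a single column. Finally, $R$ dominates a rotation-invariant function whose logarithm is convex in the logarithms of the dimer weights. This forces its minimum to occur at the cyclically symmetric point, where we compute it.

Several ingredients have precedents. Comparing a condition number with the distance to the ill-posed inputs is a theme of Demmel~\cite{Dem}, and subtraction-free formulas underlie Koev's accurate algorithms for totally positive matrices~\cite{Koev}. Lemma~\ref{lem:interval} rests on a basic inequality between products of minors; see Skandera~\cite{Ska}. The convexity of positive Laurent polynomials is used in a similar way to locate critical points of superpotentials~\cite{Galkin}. The constant $\gamma$ appears in Beckermann's bounds for Hankel and Vandermonde matrices~\cite{Bec}, and the computation at the symmetric point is related to the conditioning of contiguous Fourier submatrices studied by Barnett~\cite{Bar}.

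\subsection*{Open problems}
Our results leave the following questions open.

\begin{problem}
Determine the condition number for reduced graphs that are not well-connected, such as rectangles in the square lattice. The realizable matrices then form a lower-dimensional set, and our lower bounds do not apply.
\end{problem}

\begin{problem}
By Hoeffding's inequality and Theorem~\ref{thm:main}, $n^{O(1)}\gamma^{2n}$ samples suffice to estimate the critical couplings to constant accuracy. Close the gap between this and Corollary~\ref{cor:samples}.
\end{problem}

\subsection*{Organization of the paper}
Sections~\ref{sec:background} and~\ref{sec:models} state the known results that we need about the twist and the two models. The first step of the proof is in Section~\ref{sec:hilbert}, and the ratio $R$ is studied in Section~\ref{sec:ratio}. Section~\ref{sec:condition} relates $R$ to $\kappa$ and $\rho$, proves Theorem~\ref{thm:main} and Corollary~\ref{cor:samples}, and ends with an example.

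\section{Background on the positive Grassmannian and the twist}\label{sec:background}

\subsection{The positive Grassmannian}
Let $2\leq k\leq m-2$. For a $k\times m$ matrix $L$ and a $k$-element set $I\subset[m]$, let $L_I$ be the submatrix with columns $I$. The numbers $\Delta_I=\det L_I$ are the Pl\"ucker coordinates of the row span of $L$. The \emph{positive Grassmannian} $\Gr^{>0}_{k,m}$ consists of the subspaces whose Pl\"ucker coordinates can be scaled to be all positive, and we always scale them so. Column indices are read modulo $m$, and $Sab$ stands for $S\cup\{a,b\}$. If $|S|=k-2$ and $a,c,d,b\notin S$ occur in this order around the circle, in either direction, then
\begin{equation}\label{eq:plucker}
\Delta_{Sad}\Delta_{Scb}=\Delta_{Sac}\Delta_{Sdb}+\Delta_{Sab}\Delta_{Scd}.
\end{equation}

The \emph{Hilbert distance} between $V,V'\in\Gr^{>0}_{k,m}$ is
\[
d_H(V,V'):=\max_{I,J}\log\frac{\Delta_I(V')\Delta_J(V)}{\Delta_I(V)\Delta_J(V')}.
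\]
Equivalently, it is the least $\delta$ for which the coordinates can be scaled so that
\begin{equation}\label{eq:scale}
1\leq\Delta_I(V')/\Delta_I(V)\leq\exp(\delta)\qquad\text{for all }I.
\end{equation}

The \emph{cyclic shift} $\Sigma(v_1,\dots,v_m):=(v_2,\dots,v_m,(-1)^{k-1}v_1)$ acts on $\Gr^{>0}_{k,m}$ by rotating the indices of the Pl\"ucker coordinates. It fixes the point $V_0\in\Gr^{>0}_{k,m}$ with
\begin{equation}\label{eq:V0}
\Delta_I(V_0)=\prod_{i,j\in I,\ i<j}\sin\frac{\pi(j-i)}{m};
\end{equation}
see~\cite{GKL,Karp}.

\subsection{Dimer models}
A \emph{plabic graph} $\Gamma$ is drawn in a disk and has $m$ boundary nodes, each joined by a single \emph{leg} to an interior vertex. Its interior vertices are properly colored black and white. A \emph{dimer cover} is a set of edges meeting every interior vertex exactly once. Its \emph{boundary} consists of the nodes whose leg either is used and ends at a white vertex, or is unused and ends at a black vertex. For positive edge weights $\wt$, let $Z_I(\wt)$ be the sum, over dimer covers with boundary $I$, of the product of the edge weights. A \emph{gauge transformation} multiplies all the weights at an interior vertex by one positive constant.

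We call $\Gamma$ a \emph{top graph} of type $(k,m)$ if it is reduced in the sense of~\cite{Pos} and the boundaries of its dimer covers are exactly the $k$-element subsets of $[m]$. Top graphs of every type exist.

\begin{theorem}[Postnikov~\cite{Pos}; see Muller--Speyer~\cite{MS}]\label{thm:meas}
Let $\Gamma$ be a top graph of type $(k,m)$.
\begin{enumerate}
\item The $Z_I(\wt)$ are the Pl\"ucker coordinates of a point $\Meas(\wt)$, and $\Meas$ induces a bijection from gauge classes of positive weights to $\Gr^{>0}_{k,m}$.
\item Each cyclic interval $I_i:=\{i,\dots,i+k-1\}$ is the boundary of exactly one dimer cover.
\end{enumerate}
\end{theorem}

\subsection{The twist maps}
Let $V\in\Gr^{>0}_{k,m}$ be the row span of a matrix with columns $\ell_1,\dots,\ell_m$. The \emph{right twist} $\tau_+(V)$ is the row span of the matrix whose $i$th column has inner product $1$ with $\ell_i$ and is orthogonal to $\ell_{i+1},\dots,\ell_{i+k-1}$. The \emph{left twist} $\tau_-(V)$ uses $\ell_{i-1},\dots,\ell_{i-k+1}$ instead.

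Each face $f$ of a top graph has a $k$-element \emph{target label} $T(f)$. Given $V$, define edge weights $\wt_V$ as follows. An interior edge between faces $f$ and $g$ has weight $1/(\Delta_{T(f)}(V)\Delta_{T(g)}(V))$. A leg has weight $1/\Delta_{T(f)}(V)$, where $f$ is one of its two adjacent faces, selected by the color of its interior endpoint.

\begin{theorem}[Muller--Speyer~\cite{MS}]\label{thm:MS}
The twists are mutually inverse bijections of $\Gr^{>0}_{k,m}$, and $\Meas(\wt_V)=\tau_+(V)$. Hence any weights with $\Meas(\wt)=V$ are gauge equivalent to $\wt_{\tau_-(V)}$.
\end{theorem}

\section{Ising models and electrical networks as dimer models}\label{sec:models}

In each model we attach to $M\in\cA$ a $k\times2n$ matrix $L(M)$ of rank $k$, and write $V(M)$ for its row span. We abbreviate $V(M(u))$ to $V(u)$.

\subsection{Ising models}
Here $k=n$. For $M=(m_{ij})$, the matrix $L=L(M)$ has entries
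\[
L_{i,2i-1}=L_{i,2i}=1,\qquad L_{i,2j-1}=-L_{i,2j}=(-1)^{i+j+\mathbf 1(i<j)}m_{ij}\quad(i\neq j).
\]
The average of columns $2j-1$ and $2j$ is the standard basis vector $\be_j$.

Put $c_e:=\tanh(2J_e)$ and $s_e:=\operatorname{sech}(2J_e)$. The plabic graph $G^\square$ is obtained from the medial graph by expanding the crossing at each $e\in E$ into a square. The sides of this square have weights $c_e,s_e,c_e,s_e$ in cyclic order, and all other edges have weight $1$. The graph $G^\square$ has $4|E|\leq2n^2$ interior vertices. Its remaining faces correspond to the vertices and faces of $G$.

\begin{theorem}[Galashin--Pylyavskyy~\cite{GP}]\label{thm:GP}
The graph $G^\square$ is a top graph of type $(n,2n)$, and $\Meas$ sends the above weights to $V(u)$. The map $u\mapsto V(u)$ is a bijection onto the set of points of $\Gr^{>0}_{n,2n}$ on which the quadratic form $\sum_i(-1)^{i-1}x_i^2$ vanishes.
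\end{theorem}

\begin{theorem}[Elmaazouz--George~\cite{EG}]\label{thm:EG}
Let $e$ have endpoints $v,v'$ and adjacent faces $f,f'$, and let $U=\tau_-(V(u))$. Then
\begin{equation}\label{eq:ansatz}
\exp(2u_e)=\frac{c_e^2}{s_e^2}=\frac{\Delta_{T(v)}(U)\,\Delta_{T(v')}(U)}{\Delta_{T(f)}(U)\,\Delta_{T(f')}(U)}.
\end{equation}
\end{theorem}

In~\cite{EG} the columns of $U$ are also rescaled, but the rescaling cancels in this ratio. One can check~\eqref{eq:ansatz} against Theorem~\ref{thm:MS}: its two sides are the alternating products around the square at $e$ for two gauge equivalent weights.

\subsection{Electrical networks}
Here $k=n-1$. With indices modulo $n$, put
\begin{equation}\label{eq:columns}
\ell_{2j-1}:=M\be_j,\qquad\ell_{2j}:=\be_{j+1}-\be_j.
\end{equation}
These vectors have coordinate sum zero, and we identify that hyperplane with $\R^{n-1}$ by dropping the last coordinate. The columns of $L(M)$ are $\pm\ell_1,\dots,\pm\ell_{2n}$, with fixed signs that do not depend on $M$. These signs will not affect any estimate.

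The \emph{Temperley graph} $G^+$ has a black vertex for each vertex and each face of $G$, and a white vertex for each edge. The white vertex $e$ is joined to its two endpoints with weight $\exp(u_e)$, and to its two adjacent faces with weight $1$. Each of the $n$ boundary vertices and $n$ boundary faces of $G$ carries a leg of weight $1$. By Euler's formula $G^+$ has $n^2+1$ interior vertices. It has $4|E|+2n=2n^2$ edges.

\begin{theorem}[Lam~\cite{Lam}, Bychkov--Gorbounov--Kazakov--Talalaev~\cite{BGKT}; see also~\cite{Geo}]\label{thm:Lam}
The graph $G^+$ is a top graph of type $(n-1,2n)$. For a suitable choice of the fixed signs, $\Meas$ sends the above weights to $V(u)$.
\end{theorem}

\subsection{The critical weights}

\begin{proposition}\label{prop:critical}
In both models, $V(u^*)=V_0$ and $1\leq\|M(u^*)\|\leq4/\pi$.
\end{proposition}

\begin{proof}
For the Ising model this is a result of Galashin~\cite{Gal1}. For networks, Galashin~\cite{Gal2} computed
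\[
M(u^*)_{ij}=-\frac{\sin(\pi/n)}{n\sin\frac{(2d-1)\pi}{2n}\sin\frac{(2d+1)\pi}{2n}},\qquad d=|i-j|.
\]
This is the circulant matrix with eigenvalue $2\sin(\pi r/n)$ on the vector $(\zeta^{2rj})_j$, where $\zeta=\exp(\pi\sqrt{-1}/n)$ and $0\leq r<n$. Its largest entry is the diagonal one, $\frac2n\cot\frac\pi{2n}\in[1,4/\pi]$. Pairing the $r$th eigenvector with $\ell_p$ gives $2\sin(\pi r/n)\zeta^{r(p+1)}$ for odd $p$, and $\sqrt{-1}$ times this expression for even $p$. Taking $r=1,\dots,n-1$, we see that the minors of $L(M(u^*))$ are proportional in absolute value to Vandermonde determinants in the $\zeta^p$, hence to~\eqref{eq:V0}. They all have the same sign by Theorem~\ref{thm:Lam}.
\end{proof}

\section{The chamber ansatz and the Hilbert distance}\label{sec:hilbert}

We first show that the inverse problem is well-conditioned when the errors are relative errors in Pl\"ucker coordinates.

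\begin{lemma}\label{lem:twist}
If some top graph of type $(k,m)$ has $N$ interior vertices, then
\[
d_H(\tau_\pm(V),\tau_\pm(V'))\leq N\,d_H(V,V')\qquad\text{for all }V,V'\in\Gr^{>0}_{k,m}.
\]
\end{lemma}

\begin{proof}
Put $\delta=d_H(V,V')$ and scale as in~\eqref{eq:scale}. In $\wt_V$, an interior edge contributes two reciprocals of Pl\"ucker coordinates and covers two interior vertices. A leg contributes one reciprocal and covers one interior vertex. So the weight of every dimer cover is a product of exactly $N$ such reciprocals, and
\[
\exp(-N\delta)\leq Z_I(\wt_{V'})/Z_I(\wt_V)\leq1\qquad\text{for all }I.
\]
By Theorem~\ref{thm:MS}, this proves the claim for $\tau_+$. Reversing the order of the columns is an isometry of $\Gr^{>0}_{k,m}$ which conjugates $\tau_+$ to $\tau_-$.
\end{proof}

\begin{theorem}\label{thm:hilbert}
In both models, for all $u,u'\in\R^E$,
\[
n^{-2}\,d_H(V(u),V(u'))\leq\|u-u'\|\leq8n^4\,d_H(V(u),V(u')).
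\]
\end{theorem}

\begin{proof}
In the Ising model, the square at $e$ contributes one of $1,c_e,s_e,c_e^2,s_e^2$ to the weight of a dimer cover. Since
\[
\frac{\partial\log c_e}{\partial u_e}=s_e^2,\qquad\frac{\partial\log s_e}{\partial u_e}=-c_e^2,
\]
every $\partial\log Z_I/\partial u_e$ lies in $[-2c_e^2,2s_e^2]$, an interval of length $2$. In a network, the white vertex $e$ contributes $1$ or $\exp(u_e)$, so these derivatives lie in $[0,1]$. In both cases $|\partial\log(Z_I/Z_J)/\partial u_e|\leq2$. Integrating along the segment from $u$ to $u'$ gives the first inequality, because $2|E|\leq n^2$.

For the second, let $U,U'$ be the left twists of $V(u),V(u')$ and put $\delta=d_H(U,U')$. Lemma~\ref{lem:twist} gives $\delta\leq2n^2d_H(V(u),V(u'))$, so it suffices to show that $|u_e-u'_e|\leq4n^2\delta$. For the Ising model, \eqref{eq:ansatz} gives $|u_e-u'_e|\leq\delta$.

For a network, take a shortest path in $G$ from the set of boundary vertices to the set of endpoints of $e$. Similarly, take a shortest path in the dual graph from the faces adjacent to $e$ to the boundary faces. Neither path uses $e$. Join them through the white vertex $e$ and add the two legs. The result is a walk in $G^+$ between two boundary nodes that repeats no edge, so it has at most $2n^2$ edges. The alternating product of weights along this walk is gauge invariant. For the weights of Theorem~\ref{thm:Lam} it equals $\exp(\pm u_e)$, since the two halves of every other primal edge cancel. By Theorem~\ref{thm:MS} we may compute it with $\wt_U$ instead. After scaling as in~\eqref{eq:scale}, the logarithms of $\wt_U$ and $\wt_{U'}$ differ by at most $2\delta$ on each edge. Hence $|u_e-u'_e|\leq4n^2\delta$.
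\end{proof}

The map $u\mapsto M(u)$ is continuous and injective between spaces of the same dimension, so it is a homeomorphism onto the open set $\cR$.

\begin{lemma}\label{lem:segment}
Let $M\in\cR$ and $M'\in\cA$. If no maximal minor of $L$ vanishes on the segment from $M$ to $M'$, then $M'\in\cR$.
\end{lemma}

\begin{proof}
The set of points of the segment that lie in $\cR$ is open and nonempty. The Hilbert distance to $V(M)$ is bounded on the segment, so the corresponding vectors $u$ are bounded by Theorem~\ref{thm:hilbert}. The set is therefore also closed.
\end{proof}

\section{Exchange ratios and the cyclically symmetric point}\label{sec:ratio}

\begin{definition}
The \emph{exchange ratio} of $V\in\Gr^{>0}_{k,m}$ is
\[
R(V):=\max\big\{\Delta_{Sb}(V)/\Delta_{Sa}(V):|S|=k-1,\ a,b\notin S,\ a\neq b\big\}.
\]
\end{definition}

Clearly $R(V)\geq1$. If $L$ represents $V$, Cramer's rule shows that $R(V)=\max_I\|L_I^{-1}L\|$. The next lemma shows that only $m$ of the sets $I$ need to be examined.

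\begin{lemma}\label{lem:interval}
If $(S,a,b)$ attains the maximum $R(V)$, then $Sa$ is a cyclic interval.
\end{lemma}

\begin{proof}
Otherwise, one of the two arcs from $a$ to $b$ contains $c\notin S$ and $d\in S$ with $c$ strictly between $a$ and $d$. Put $S'=S\setminus\{d\}$. By~\eqref{eq:plucker}, $\Delta_{S'ad}\Delta_{S'cb}>\Delta_{S'ac}\Delta_{S'db}$. So replacing $d$ by $c$ strictly increases the ratio.
\end{proof}

\begin{theorem}\label{thm:min}
We have $R(V)\geq R(V_0)$ for every $V\in\Gr^{>0}_{k,m}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:interval} and cyclic symmetry, $R(V_0)=\Delta_J(V_0)/\Delta_{I_1}(V_0)$ for a set $J$ that differs from $I_1$ in one element. Let $J_i$ be the rotation of $J$ by $i-1$ steps, and define a smooth function on $\Gr^{>0}_{k,m}$ by
\[
F(V):=\frac1m\sum_{i=1}^m\log\frac{\Delta_{J_i}(V)}{\Delta_{I_i}(V)}.
\]
Then $F(V)\leq\log R(V)$, with equality at $V_0$. It suffices to show that $V_0$ minimizes $F$.

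First, $V_0$ is a critical point. The eigenvalues of $\Sigma$ are the $m$ distinct roots of $x^m=(-1)^{k-1}$, so its actions on $V_0$ and on $\R^m/V_0$ have no eigenvalue in common. Hence $1$ is not an eigenvalue of the derivative $D\Sigma$ on the tangent space $\operatorname{Hom}(V_0,\R^m/V_0)$. Since $F\circ\Sigma=F$, the differential of $F$ at $V_0$ annihilates the image of $D\Sigma-1$, which is the whole tangent space.

Now choose a top graph, and regard $F\circ\Meas$ as a function of the logarithms of the edge weights. Each $\log Z_{J_i}$ is the logarithm of a sum of exponentials of linear functions, hence convex. Each $\log Z_{I_i}$ is linear by Theorem~\ref{thm:meas}(2). Thus $F\circ\Meas$ is convex. Any preimage of $V_0$ is a critical point of this function, and therefore a global minimum. Since $\Meas$ is surjective, $F\geq F(V_0)$ everywhere.
\end{proof}

\begin{proposition}\label{prop:value}
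Let $m=2n$ and $k\in\{n-1,n\}$. Then
\[
\frac{\gamma^n}{6n^2}\leq R(V_0)\leq\sqrt2\,\gamma^n.
\]
If $k=n$, then also $R(V_0)\geq3$.
\end{proposition}

\begin{proof}
Put $h=\pi/(2n)$ and $\alpha_r=\lceil r/2\rceil h$, so that $\alpha_r\leq\pi/4$ for $0\leq r\leq n-1$. By~\eqref{eq:V0},
\[
\frac{\Delta_{Sb}(V_0)}{\Delta_{Sa}(V_0)}=\prod_{j\in S}\frac{|\sin((b-j)h)|}{|\sin((a-j)h)|}.
\]
The denominator is at least $\prod_{r=1}^{k-1}\sin\alpha_r$. The numerator is at most $\prod_{r=0}^{k-2}\cos\alpha_r$, which is at most $\sqrt2\prod_{r=1}^{k-1}\cos\alpha_r$. If $b=a+n$ and $S$ consists of $k-1$ indices nearest to $a$, the ratio equals $P_k:=\prod_{r=1}^{k-1}\cot\alpha_r$. Hence
\[
P_k\leq R(V_0)\leq\sqrt2\,P_k.
\]
We have $P_n=\prod_{1\leq j<n/2}\cot^2(jh)\geq\cot^2h\geq3$, and $P_n/P_{n-1}=\cot\alpha_{n-1}\in[1,\sqrt3]$.

The function $\log\cot x$ is nonnegative and decreasing on $(0,\pi/4]$, where its integral is $K$. It is at most $\log(1/x)$, so its integral over $(0,h]$ is at most $h(1+\log(1/h))$. Comparing the sum with the integral gives
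\[
\frac Kh-1-\log\frac1h\leq\sum_{1\leq j<n/2}\log\cot(jh)\leq\frac Kh.
\]
Since $\exp(2K/h)=\gamma^n$ and $\exp(2)/h^2<3n^2$, we obtain $\gamma^n/(3n^2)\leq P_n\leq\gamma^n$. The proposition follows from $3\sqrt3<6$.
\end{proof}

\section{Condition numbers}\label{sec:condition}

Adding a constant to every $u_e$ rescales the response matrix of a network and changes neither $\kappa$ nor $\rho$. We may therefore assume in both models that $M:=M(u)$ satisfies $\|M\|=1$. With this normalization, write $L:=L(M)$ and $R:=R(V(u))$.

\subsection{Stability}

\begin{proposition}\label{prop:upper}
Let $M'\in\cA$ satisfy $\delta:=\|M'-M\|\leq1/(2n^3R)$. Then $M'=M(u')$ with $\|u'-u\|\leq24n^7R\delta$. In particular,
\[
\kappa(u)\leq24n^7R,\qquad\rho(u)\geq\frac1{2n^3R}.
\]
\end{proposition}

\begin{proof}
Each standard basis vector of $\R^k$ is a linear combination of columns of $L$ whose coefficients have absolute sum at most $n$. In the Ising model it is an average of two columns. For a network, the $j$th one is $-(\ell_{2j}+\ell_{2j+2}+\dots+\ell_{2n-2})$. Since $\|L_I^{-1}L\|\leq R$, it follows that $\|L_I^{-1}\|\leq nR$ for every $I$.

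Put $Y=L_I^{-1}(L(M')_I-L_I)$ and $\varepsilon=n^3R\delta\leq1/2$. The entries of $Y$ are at most $n^2R\delta$ in absolute value, so $|\operatorname{tr}Y|$ and the Frobenius norm of $Y$ are at most $\varepsilon$. By Schur's inequality the eigenvalues satisfy $\sum|\lambda_i|^2\leq\varepsilon^2$. Hence $\det(1+Y)>0$. Using $|\log(1+\lambda)-\lambda|\leq|\lambda|^2$ for $|\lambda|\leq1/2$, we get
\[
\left|\log\frac{\det L(M')_I}{\det L_I}\right|=|\log\det(1+Y)|\leq\varepsilon+\varepsilon^2\leq\tfrac32\varepsilon.
\]
The same argument applies at every point of the segment from $M$ to $M'$, so $M'=M(u')$ by Lemma~\ref{lem:segment}. The displayed bound gives $d_H(V(u),V(u'))\leq3\varepsilon$, and Theorem~\ref{thm:hilbert} completes the proof.
\end{proof}

\subsection{Instability}
For the opposite bounds we must change a minor quickly while keeping the data in $\cA$.

\begin{proposition}\label{prop:lower}
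In both models,
\[
\kappa(u)\geq\frac{R}{2n^5},\qquad\rho(u)\leq\frac{2n^3}{R}.
\]
\end{proposition}

\begin{proof}
Let $(S,a,b)$ attain the maximum $R$, and put $I=Sa$.

\emph{Ising models.} Put $q_i=(-1)^{i-1}$ and $\xi=E_{ab}-q_aq_bE_{ba}$, where the $E_{ij}$ are $2n\times2n$ matrix units. Right multiplication by $\exp(t\xi)$ preserves the form $\sum q_ix_i^2$. It is a rotation of columns $a$ and $b$ if $q_a=q_b$, and a hyperbolic rotation otherwise. It fixes every minor that contains both columns, and multiplies $\Delta_I$ by
\[
\cos t\pm R\sin t\qquad\text{or}\qquad\cosh t\pm R\sinh t.
\]
Replacing $\xi$ by $-\xi$ if necessary, we may take the sign to be negative. Let $t_1>0$ be the first time at which $V_t:=V(u)\exp(t\xi)$ leaves $\Gr^{>0}_{n,2n}$. Theorem~\ref{thm:min} and Proposition~\ref{prop:value} give $R\geq3$, so
\[
t_1\leq\operatorname{arctanh}(1/R)\leq2/R.
\]

For $0\leq t<t_1$, Theorem~\ref{thm:GP} gives $V_t=V(u_t)$ for some $u_t$. Put $M_t=M(u_t)$ and $L_t=L(M_t)$. Let $P$ be the $2n\times n$ matrix that averages columns $2j-1$ and $2j$. Then $L_tP$ is the identity, so
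\[
L_t=(L\exp(t\xi)P)^{-1}L\exp(t\xi),\qquad\frac{dL_t}{dt}=L_t\xi-L_t\xi PL_t.
\]
Correlations are bounded by $1$, so $\|L_t\|\leq1$. Each row of $L_t\xi$ has at most two nonzero entries, each at most $1$ in absolute value. Hence each row of $L_t\xi P$ has absolute sum at most $1$, and $\|dL_t/dt\|\leq2$. Thus $t\mapsto M_t$ is $2$-Lipschitz.

As $t\to0$ we have $d_H(V(u),V_t)\geq Rt+o(t)$, so Theorem~\ref{thm:hilbert} gives $\kappa(u)\geq R/(2n^2)$. As $t\to t_1$, the matrices $M_t$ converge to some $M'\in\cA$ with $V(M')=V_{t_1}$. Then $M'\notin\cR$, so $\rho(u)\leq2t_1\leq4/R$. These bounds are stronger than those claimed.

\emph{Electrical networks.} By Lemma~\ref{lem:interval}, $I$ is a cyclic interval of length $n-1\geq2$. Its even elements are the $2j$ with $j$ in a nonempty cyclic interval $\{p,\dots,q\}$ of $[n]$. Put
\[
A:=\{j:2j-1\in I\},\qquad B:=[n]\setminus\{p,\dots,q+1\}.
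\]
Every odd element of $I$ is adjacent to an even element of $I$, so $A\cap B=\emptyset$. Also $|A|=|B|\geq1$. The vectors $\ell_{2p},\dots,\ell_{2q}$ of~\eqref{eq:columns} with even index form a basis of the zero-sum vectors that vanish on $B$. Consequently $\det L(M')_I$ is a fixed nonzero multiple of $\det M'_{B,A}$ for all $M'\in\cA$. Here $M'_{B,A}$ is the block with rows $B$ and columns $A$.

Put $\beta=\|(M_{B,A})^{-1}\|$. Since $\|M\|=1$, we have $n\beta\geq1$. Write $\ell_b=\sum_{i\in I}x_i\ell_i$, so that $|x_a|=R$ by Cramer's rule. Restricting to the coordinates in $B$ shows that $|x_i|\leq n\beta$ for odd $i$. The vector $\ell_b-\sum_{i\text{ odd}}x_i\ell_i$ therefore has entries at most $1+n^2\beta$ in absolute value. Up to sign, the $x_i$ with $i$ even are partial sums of these entries. It follows that
\[
R\leq n(1+n^2\beta)\leq2n^3\beta.
\]

Choose $j\in A$ and $i\in B$ such that the $(j,i)$ entry of $(M_{B,A})^{-1}$ is $\pm\beta$, and put
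\[
M_t:=M+t(\be_i-\be_j)(\be_i-\be_j)^{\top}\in\cA,\qquad\|M_t-M\|=|t|.
\]
As $A$ and $B$ are disjoint, only the $(i,j)$ entry of the block $M_{B,A}$ changes. So $\det L(M_t)_I=(1\mp\beta t)\det L_I$, while the minor on columns $2,4,\dots,2n-2$ is constant. The first minor vanishes for a value of $t$ with $|t|=1/\beta$, which gives $\rho(u)\leq1/\beta\leq2n^3/R$. For small $t$ we have $M_t\in\cR$ and $d_H(V(M),V(M_t))\geq\beta|t|+o(t)$. Theorem~\ref{thm:hilbert} now gives $\kappa(u)\geq\beta/n^2\geq R/(2n^5)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give
\begin{equation}\label{eq:summary}
\frac{R}{2n^5}\leq\kappa(u)\leq24n^7R,\qquad\frac1{2n^3R}\leq\rho(u)\leq\frac{2n^3}{R}.
\end{equation}
Multiplying these proves the bounds on $\kappa(u)$ in (1). If $\delta\leq\rho(u)/(4n^6)$, then $\delta\leq1/(2n^3R)$. Proposition~\ref{prop:upper} then applies and gives $\|u'-u\|\leq24n^7R\delta\leq48n^{10}\delta/\rho(u)$.

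By Theorem~\ref{thm:min} and Proposition~\ref{prop:value}, $R\geq\gamma^n/(6n^2)$. Together with~\eqref{eq:summary}, this proves (2).

For (3), recall that $V(u^*)=V_0$. By Proposition~\ref{prop:critical}, normalizing the response matrix divides the odd columns of $L$ by a number in $[1,4/\pi]$, which changes $R$ by a factor of at most $4/\pi$. In the Ising model no normalization is needed. In both cases $R\leq(4/\pi)\sqrt2\,\gamma^n<2\gamma^n$, and~\eqref{eq:summary} gives $\kappa(u^*)\leq48n^7\gamma^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:samples}]
Write $\sigma_A=\prod_{i\in A}\sigma_{b_i}$ for $A\subset[n]$. For $|A|$ even, Groeneveld--Boel--Kasteleyn~\cite{GBK} showed that $\langle\sigma_A\rangle$ is the Pfaffian $\Pf_A$ of the skew-symmetric matrix with entries $m_{ij}$ for $i<j$ in $A$. Odd correlations vanish. The law of the boundary spins is therefore
\[
\mathbf P_M(\sigma)=2^{-n}\sum_{|A|\text{ even}}\Pf_A\,\sigma_A.
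\]
Fix $i<j$, and let $\sigma'$ be obtained from $\sigma$ by reversing the spins with index strictly between $i$ and $j$. Expanding the Pfaffians gives
\[
\frac{\partial\mathbf P_M(\sigma)}{\partial m_{ij}}=\sigma_{b_i}\sigma_{b_j}\cdot2^{-n}\sum_{\substack{|A|\text{ even}\\ i,j\notin A}}\Pf_A\,\sigma'_A.
\]
The second factor is the average of $\mathbf P_M$ over the four configurations that agree with $\sigma'$ away from $i$ and $j$. For $M\in\cR$ it is nonnegative and sums to $1$ over $\sigma$. So the derivative has $\ell^1$ norm $1$.

Now follow the segment from $M(u)$ to a nearest point of $\cA\setminus\cR$. Before its endpoint the segment lies in $\cR$, and the corresponding weights vary continuously. They are unbounded, since otherwise the endpoint would lie in $\cR$. Hence some $u'$ along the way has $\|u'-u\|=t$. The total variation distance between the two boundary laws is at most $\frac12\binom n2\rho(u)\leq3n^7\gamma^{-n}$. For $N$ independent samples it is at most $3Nn^7\gamma^{-n}$. A test with both error probabilities at most $1/3$ requires this distance to be at least $1/3$.
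\end{proof}

\subsection{Example}

\begin{example}[$n=3$]
Consider the Ising model on the star with three edges. With $x_i=\tanh J_i$ we have $m_{ij}=x_ix_j$, and therefore
\[
\exp(2u_2)=\frac{4x_2^2}{(1-x_2^2)^2}=\frac{4m_{12}m_{13}m_{23}}{(m_{13}-m_{12}m_{23})^2}.
\]
The denominator involves a subtraction of measured quantities. Two of the minors of $L(M)$ are
\[
\Delta_{123}=2(m_{13}-m_{12}m_{23}),\qquad\Delta_{124}=2(m_{13}+m_{12}m_{23}).
\]
Thus the denominator is $\Delta_{123}^2/4$, while $m_{13}=(\Delta_{123}+\Delta_{124})/4$. The other two correlations have similar expressions. In terms of minors the subtraction has disappeared, as Theorem~\ref{thm:hilbert} predicts.

The critical weights have $\theta_e=\pi/3$, so $x_i=1/\sqrt3$ and $m_{ij}=1/3$. Here $\Delta_{123}=4/9$, $\Delta_{124}=8/9$ and $\Delta_{135}=4/3$. The exchange ratio is $\Delta_{135}/\Delta_{123}=3=\cot^2(\pi/6)$. By Theorem~\ref{thm:min}, no other choice of couplings gives a smaller value.
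\end{example}

\end{document}
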